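\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\bf A MINIMUM ABUNDANCE FOR GLUEBALL DARK MATTER}
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf Abstract}
\end{center}

It is shown that a decoupled sector of stable glueballs of mass $m$, which began with $R$ times the present visible entropy, gives too much dark matter unless $Rm\le1.75\ {\rm eV}\,\ln(m/0.335\ {\rm eV})$. This limit rests on the mass gap and the second law. It does not depend on the gauge group, the confining transition or any reaction rate. Recent effective-potential calculations of the glueball abundance violate it. For glueballs decoupling at 400 MeV it leads to a mass between 8.3 and 9.1 GeV, in place of the proposed $m\ge44.6$ GeV. For a glueball gas with $3\to2$ reactions we prove a stronger limit from unitarity. For a constant reaction coefficient we give the abundance in closed form, with a proven error of at most 3.4\% within the usual kinetic equations. These last two results are proved in the ADDENDUM.

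\newpage

The density of the dark matter (DM) is now measured to one per cent, $\Omega h^2=0.120$ \cite{planck}, although its nature is still unknown. A candidate can be tested against this number only as well as its own abundance can be calculated. This is hardest when the candidate is born in a strongly coupled phase transition, and the glueball is the simplest such case.

Abbas \cite{abbas} proposed that the gluons of QCD condense into stable glueballs at $T_g\simeq400$ MeV, and that these then decouple. From the relic density he inferred $m\ge44.6$ GeV. Lattice QCD has since found a crossover rather than a first order transition \cite{aoki}, and no symmetry keeps a colour singlet QCD glueball from decaying. Stability is automatic, however, in a hidden pure gauge theory. That possibility goes back to Dolgov \cite{dolgov} and to Carlson, Machacek and Hall \cite{cmh}, and is reviewed in \cite{review}.

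The abundance is now calculated in two ways. One follows a gas with $3\to2$ reactions, either in a sudden freeze-out approximation \cite{cmh,fms} or numerically \cite{fms,ghosh,ht,mckeen}. It needs a reaction rate, which is known only from dimensional analysis. The other follows a glueball field in an effective potential fitted to lattice data \cite{car1,car2}. It gives one to two orders of magnitude less DM, and the difference has been attributed to strong coupling effects which the gas picture omits. In this paper we determine how far any such effect can lower the abundance.

Consider a sector whose lightest particle has mass $m$. We assume that it was once in a thermal state, with entropy $S_i$ per comoving volume. We also assume that from then until recombination it felt nothing but its own interactions and the expansion. Thus it lost no entropy to other particles or to black holes. Let $a$ be the scale factor, $\rho$ the energy density of the sector above its vacuum, and $s_v$ the visible entropy density. Define
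\begin{displaymath}
\bar s=\frac{S_i}{a^3},\qquad R=\Big(\frac{\bar s}{s_v}\Big)_{\rm today},\qquad Z=\frac{m\bar s}{\rho}.
\end{displaymath}
With $s_v=2891\ {\rm cm}^{-3}$ today and $\rho_c=1.054\times10^4h^2\ {\rm eV\,cm}^{-3}$,
\begin{equation}
\Omega h^2=\frac{Rm}{3.64\ {\rm eV}}\;\frac1Z . \label{omega}
\end{equation}
All the dynamics is contained in $Z$. An upper limit on $Z$ is a lower limit on the abundance.

Put the sector in a large comoving periodic box of volume $V$. Its Hamiltonian $\hat H$ depends on time through $a$, but the evolution is unitary. Hence the von Neumann entropy of its state $\hat\varrho$ stays equal to $\bar sV$, however violent the transition may be. (A coarse-grained entropy could only be larger.) Now let $T$ be any positive number and $\hat\varrho_T$ the Gibbs state at that temperature. Positivity of the relative entropy \cite{wehrl} gives
\begin{displaymath}
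0\le{\rm Tr}\,\hat\varrho\,(\ln\hat\varrho-\ln\hat\varrho_T)
=-\bar sV+\frac{\rho V}{T}+\ln{\rm Tr}\,e^{-\hat H/T}.
\end{displaymath}
The last term is $Vp(T)/T$, where $p(T)$ is the equilibrium pressure. So at all times
\begin{equation}
\bar s\le\frac{\rho+p(T)}{T}\qquad\mbox{for every }T>0 . \label{gibbs}
\end{equation}

The actual state need not have a temperature, and $T$ is ours to choose. We take it far below the confinement scale, where $p(T)$ is known even in a strongly coupled theory. Write
\begin{displaymath}
x=\frac mT,\qquad n_Q=\Big(\frac{mT}{2\pi}\Big)^{3/2},\qquad p(T)=g\,Tn_Q\,e^{-x}.
\end{displaymath}
By the virial expansion for a theory with a mass gap \cite{dmb}, $g$ is the number of states of the lightest particle, up to a kinematic factor $1+O(1/x)$ and exponentially small terms from heavier states and interactions. For a scalar glueball $g\simeq1$. We need only $g\le(2\pi x)^{3/2}/e$, and the right side exceeds 240 for $x\ge12$.

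With $\ell=\ln(m^4/\rho)$, eq.~(\ref{gibbs}) reads $Z\le x+g(2\pi x)^{-3/2}e^{\ell-x}$. At $x=\ell-1$ the second term is at most one. Hence
\begin{equation}
Z\le\ln\frac{m^4}{\rho}. \label{main}
\end{equation}
Apply this at recombination, where the DM density is $\rho_{DM}=(0.335\ {\rm eV})^4$ and $\rho_{DM}/s_v=0.437$ eV. Since $\rho\le\rho_{DM}$ and $\rho\ln(m^4/\rho)$ increases with $\rho$, we obtain for all $m\ge10$ eV
\begin{equation}
\boxed{\;Rm\le1.75\ {\rm eV}\;\ln\frac{m}{0.335\ {\rm eV}}\;} \label{limit}
\end{equation}

This is our main result. It allows for supercooling, bubbles, condensates, bound states and reactions among any number of glueballs, and for any expansion history. The inequality (\ref{gibbs}) is classical, and the use of the entropy ratio is due to \cite{cmh}. The argument also has something in common with phase space limits on the DM mass \cite{tg}. To our knowledge, however, no limit on the glueball abundance free of dynamical assumptions has been given before.

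Little more can be had from these assumptions, because a sector which stays in equilibrium saturates (\ref{gibbs}). At $m=1$ GeV such a sector reaches $Z=79$, while (\ref{main}) gives 87. There is also a simple limit on the other side. In equilibrium at the critical temperature $T_c$ one has $\rho=T_cs-p\le T_cs$, and $\rho a^3$ cannot grow unless the pressure turns negative. If it does not, and $S_i$ is the entropy at $T_c$, then $Z\ge m/T_c$. This ratio is 5.3 for $SU(3)$ \cite{mckeen}.

Let us apply (\ref{limit}) to the scenario of \cite{abbas}, granting that its glueballs are stable and decoupled. The plasma assumed there has $g_*=51.25$ degrees of freedom, of which 16 are gluons. If the gluons condense and take their entropy with them, then $R=16/35.25$, and every mass above 15 eV is excluded. The alternative is that only a Boltzmann suppressed population decouples. With $x=m/T_g\gg1$, its number per unit entropy $Y$ is given by
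\begin{displaymath}
mY=0.145\,\frac{g}{g_*}\,m\,x^{3/2}e^{-x}=1.13\times10^{6}\ {\rm eV}\;g\,x^{5/2}e^{-x},
\end{displaymath}
and $R=(x+\frac52)Y$. For $g=1$, eq.~(\ref{limit}) requires $x>20.9$, whatever the glueballs later do among themselves. If they are to be all of the DM, and their pressure is not negative, we also need $mY(1+3/2x)\ge0.437$ eV. This gives $x<22.7$. Hence
\begin{equation}
8.3\ {\rm GeV}<m<9.1\ {\rm GeV}. \label{window}
\end{equation}
For the octet suggested in \cite{abbas}, $g=8$ and the range is 9.3 to 10.1 GeV. We cannot reproduce the figure of 44.6 GeV. At that mass the formula above gives $\Omega h^2\sim10^{-38}$.

Next consider the effective-potential calculation \cite{car2} for $SU(3)$. It takes $m=6\Lambda$ and uses a variable $T\propto1/a$ which equals $T_c$ when the gluon plasma confines. Its result (Table II there) is $\rho=(0.59^{+0.15}_{-0.14})\times10^{-2}\,\Lambda T^3$. The entropy density of the plasma at $T_c$ is at least the latent heat divided by $T_c$, and on the lattice the latent heat is $1.175(10)\,T_c^4$ \cite{giusti}. So $\bar s\ge1.15\,T^3$, and that result means
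\begin{displaymath}
Z\ge\frac{6\times1.15}{0.0074}>930 .
\end{displaymath}
But at $T=0.1\Lambda$, where the calculation stops, (\ref{main}) requires $Z<20$. Even at recombination it allows only $Z<79$ for $\Lambda=20$ MeV and $Z<187$ for $\Lambda=10^{10}$ GeV, the two ends of the range proposed in \cite{car2}. The abundance found there is thus 5 to 12 times below the least that any dynamics could give. The earlier value $\rho\le0.020\,\Lambda T^3$ \cite{car1} means $Z\ge345$ and is excluded too. The reason is that a homogeneous classical field has no entropy, so it cannot be all that remains of a gluon plasma.

The limit becomes stronger if the late glueballs are assumed to form an ordinary gas. Following \cite{cmh,fms}, take one non-relativistic scalar species in kinetic equilibrium, with no two-glueball bound state. From now on $T$ is its actual temperature and $\xi T$ its chemical potential. Its number density, energy density and entropy per particle are
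\begin{displaymath}
n=n_Qe^{\xi-x},\qquad\rho=n\big(m+\tfrac32T\big),\qquad\sigma=x+\tfrac52-\xi .
\end{displaymath}
Let $N=na^3$ and $E=\rho a^3$, and let a prime denote $d/du$ with $u=\ln a$. Then
\begin{equation}
E'=-3NT,\qquad N'=-\nu N,\qquad\nu=\frac{Kn^2}{H}\,(1-e^{-\xi}), \label{kin}
\end{equation}
where $H$ is the Hubble rate and $Kn^3$ is the number of $3\to2$ events per unit volume and time. We start from $\xi=0$ at some $x_i\ge5$, and now take $S_i$ to be the entropy at that time. Entropy conservation is not imposed, since it fails during freeze-out \cite{mckeen}. A subscript $e$ will denote the reference gas which has $\xi=0$ and entropy density $\bar s$:
\begin{equation}
\bar s=z_en_e,\qquad z_e=x_e+\tfrac52,\qquad n_e=m^3(2\pi x_e)^{-3/2}e^{-x_e}. \label{ref}
\end{equation}

Unitarity limits $K$, as it limits two-body annihilation \cite{gk,bm}. A three-particle state with total momentum $P$ and internal energy $\epsilon$ has mean occupation $(n/n_Q)^3e^{-(P^2/6m+\epsilon)/T}$. The sum over $P$ gives a factor $3^{3/2}n_Q$ per unit volume. Each internal channel carries an incoming flux $d\epsilon/2\pi$ and reacts with probability at most one. If these probabilities add up to at most $c$, then
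\begin{equation}
K\le K_U(T)=\frac{3^{3/2}c\,T}{2\pi n_Q^2}=\frac{12\sqrt3\,\pi^2c}{m^3T^2}. \label{KU}
\end{equation}
Near threshold the lowest channel dominates, and then $c=1$. The coefficient is the one known for three-body loss in cold Bose gases \cite{rem}. It is larger, and so safer, than the $8\sqrt2\,\pi^2$ used in \cite{ghosh}, where an excluded region was drawn by evaluating the abundance at the maximal rate.

The usual freeze-out argument is not enough here. If $T$ fell as $a^{-2}$, the ratio $K_Un^2/H$ would not fall with the expansion in the radiation era. The reaction stops only because it heats the gas. In the ADDENDUM we prove the following. Suppose that $H\ge H_U(a_U/a)^2$ after some $a_U$ later than the start. Suppose also that the reference gas at $a_U$ has $x_e=x_U$ and satisfies $x_UK_Un_e^2\le H_U$. Then for every continuous $K(T)$ obeying (\ref{KU}),
\begin{equation}
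Z\le Z_U=\frac{x_U+5/2}{1-3/(4x_U)}. \label{unit}
\end{equation}

In the standard cosmology $g_*\le106.75$, and so $H\ge0.26\,s_v^{2/3}/M_P$ with $M_P=2.435\times10^{18}$ GeV. Using $s_v=\bar s/R$, we may therefore take $x_U$ from
\begin{displaymath}
e^{4x_U/3}=20\,c\,x_U\Big(\frac{R}{x_U+5/2}\Big)^{2/3}\frac{M_P}{m}.
\end{displaymath}
Since $R/Z_U$ increases with $R$, the largest allowed $R$ obeys $Rm=0.437\ {\rm eV}\times Z_U$. At that $R$,
\begin{displaymath}
x_U-\tfrac34\ln x_U+\tfrac12\ln\Big(1-\frac{3}{4x_U}\Big)=23.22+\tfrac34\ln c-\tfrac54\ln\frac{m}{\rm GeV}.
\end{displaymath}
The resulting upper limits on $Rm/(0.437\ {\rm eV})$ are as follows.
\begin{center}
\begin{tabular}{l|ccccc}
$m$ (GeV) & 0.1 & 1 & 10 & 100 & 1000\\ \hline
any dynamics, eq.~(\ref{limit}) & 78.1 & 87.3 & 96.5 & 105.7 & 114.9\\
eq.~(\ref{unit}), $c=100$ & 35.5 & 32.6 & 29.6 & 26.7 & 23.7\\
eq.~(\ref{unit}), $c=1$ & 32.0 & 29.0 & 26.1 & 23.1 & 20.1
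\end{tabular}
\end{center}
Even a hundred saturated channels change the limit by less than 20\%. At 1 GeV the abundance of \cite{car2} is more than 30 times below the limit for $c=1$.

Finally suppose that $K$ is a known constant and that $H\propto a^{-2}$. Let $x_f$ be the value of $x_e$ at which
\begin{equation}
\big(x_e+\tfrac52\big)Kn_e^2=3H . \label{xf}
\end{equation}
Apart from the $\frac52$, this is the freeze-out criterion of \cite{cmh,fms}, which leads to the estimate $Z\simeq x_f$ (eq.~(11) of \cite{fms}). We prove that if $x_f\ge12$ and $x_f>x_i$, the exact solution of (\ref{kin}) ends with
\begin{equation}
x_f+\tfrac94\le Z\le x_f+\tfrac{13}4,\qquad\mbox{and moreover}\qquad
Z=x_f+\tfrac{13}4-O\Big(\frac{\ln x_f}{x_f}\Big). \label{closed}
\end{equation}
The midpoint of this interval is accurate to 3.4\%, and the constant $\frac{13}4$ cannot be lowered.

As an example take $m=10$ GeV, $R=7.5\times10^{-10}$, $g_*=86$ and the $SU(3)$ estimate $K=2.72/m^5$ of \cite{fms}. Then $x_f=14.37$ and $0.116<\Omega h^2<0.124$, whereas $Z\simeq x_f$ gives 0.143.

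Note that (\ref{unit}) and (\ref{closed}) are exact statements about the equations (\ref{kin}). Those equations neglect relativistic corrections of order $1/x$. They also neglect the heavier glueballs, which make up a fraction of about $8e^{-0.4x}$ of an $SU(3)$ gas. Neither approximation enters (\ref{limit}).

To sum up, a decoupled sector with a mass gap must keep its entropy, and needs a minimum energy to hold it. This gives the limit (\ref{limit}) on glueball DM for any gauge group and any transition. It confines the mass in the scenario of \cite{abbas} to the range (\ref{window}), though it does not supply the stability which that scenario needs. It also rules out the low abundances of \cite{car1,car2}. For a glueball gas, unitarity strengthens the limit about threefold at 1 GeV, and (\ref{closed}) will fix the abundance once the $3\to2$ rate has been computed.

\newpage

{\bf ADDENDUM}

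\medskip

Here we prove (\ref{unit}) and (\ref{closed}). Let $S=\sigma N$ and $z=S_i/N$, so that $n=\bar s/z$ and $\sigma=zS/S_i$. From (\ref{kin}),
\begin{equation}
\frac{x'}{x}=2-\Big(\frac{2x}3+1\Big)\nu,\qquad\xi'=2x-D\nu,\qquad
\sigma'=\big(x+\tfrac52\big)\nu,\qquad(\ln S)'=\frac{\nu\xi}{\sigma}, \label{flow}
\end{equation}
where $D=\frac23(x^2+3x+\frac{15}4)$. At $\xi=0$ we have $\nu=0$ and $\xi'>0$, so $\xi>0$ at all times after the start. Hence $S$, $z$ and $\sigma$ never decrease. In particular $\sigma\ge z\ge\frac{15}2$ and $x=\sigma+\xi-\frac52\ge5$.

Put $\Phi(z)=z-\ln z+\frac32\ln(z-\frac52)$, whose slope exceeds one. Dividing $S/a^3=\sigma m^3(2\pi x)^{-3/2}e^{5/2-\sigma}$ by (\ref{ref}) gives
\begin{equation}
\Phi(z_e)-\Phi(\sigma)=\ln\frac{S}{S_i}+\frac32\ln\Big(1+\frac{\xi}{\sigma-5/2}\Big). \label{ident}
\end{equation}
So after the start $z\le\sigma<z_e$, that is, $N>N_e$. Eq.~(\ref{gibbs}) for the ideal gas, taken at $T=T_e$, also gives $E\ge E_e$.

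\medskip

We prove (\ref{unit}) by a comparison argument of Kamke's type \cite{kamke}. Let $Q=E-mN=\frac32NT$, so that $E'=-2Q$. Let $v=\ln(a/a_U)$, and let $N_U$ and $Q_U$ be the reference values at $a_U$. Since $K_U\propto N^2/Q^2$ and $mN_U/x_U=\frac23Q_U$, the hypotheses give, for $v\ge0$,
\begin{equation}
-mN'\le\tfrac23\,Q_U\Big(\frac N{N_U}\Big)^5\Big(\frac{Q_U}Q\Big)^2e^{-4v}. \label{loss}
\end{equation}
Define the comparison functions
\begin{displaymath}
Q_b=Q_Ue^{-4v/3},\qquad mN_b=mN_U-\tfrac12(Q_U-Q_b),\qquad E_b=mN_b+Q_b .
\end{displaymath}
They satisfy $-mN_b'=\frac23Q_b$ and $E_b'=-2Q_b$. Hence
\begin{displaymath}
(E-E_b)'=-2(E-E_b)+2m(N-N_b).
\end{displaymath}
At $v=0$ we have $N>N_b$ and $E\ge E_b$. Suppose that $N=N_b$ for the first time at some $v>0$. The last equation shows that $E\ge E_b$ up to that time, so $Q\ge Q_b$ there. Then (\ref{loss}) gives
\begin{displaymath}
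-mN'\le\tfrac23Q_b\,(N_b/N_U)^5<-mN_b' .
\end{displaymath}
Thus $N-N_b$ has a positive derivative at its first zero, which is impossible. Therefore $E>mN_b>mN_U(1-3/4x_U)$ for all $v\ge0$. Since $Z=mS_i/E$ and $S_i=(x_U+\frac52)N_U$, this is (\ref{unit}).

\medskip

Now let $K$ be constant and $H\propto a^{-2}$. Then $A=K\bar s^2/H$ falls as $e^{-4u}$, and
\begin{equation}
(z^2)'=2A\,(1-e^{-\xi}). \label{zsq}
\end{equation}
Also $Q'=-2Q-mN'$ with $N'$ integrable, so $Q\to0$ and the final $Z$ equals $z(\infty)$. Eq.~(\ref{xf}) defines the time $u_f$ at which $A=3z_e$. Write $z_f=x_f+\frac52$. Integrating (\ref{zsq}) from $u_f$, where $z<z_f$, gives
\begin{displaymath}
Z^2\le z_f^2+\tfrac32z_f<\big(z_f+\tfrac34\big)^2 .
\end{displaymath}
This is the upper limit in (\ref{closed}).

\medskip

For the lower limit we must control the departure from equilibrium. Put
\begin{displaymath}
y=e^\xi-1,\qquad w=\frac{A}{3z^2}\Big(x+3+\frac{15}{4x}\Big),\qquad F=1-(w-1)y .
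\end{displaymath}
The equation for $\xi$ becomes $y'=2xF$. The logarithmic derivative of $x+3+15/4x$ with respect to $\ln x$ lies between 0 and 1, and $x'/x\le2$. So $(\ln w)'\le-2$. It follows that $F'\ge-2x(w-1)F$. Since $F=1$ at the start, $F>0$ always.

Hence $\xi$ increases, and so does $x=\sigma+\xi-\frac52$. From $\xi'>0$ we get $\nu<2x/D<3/z$. By (\ref{flow}) this implies
\begin{equation}
z'<3,\qquad(\ln S)'\le3\xi/z^2 . \label{slow}
\end{equation}

At the start $w>A/3z_e>1$. So there is a unique time $u_1$ at which $w=1$. We give quantities at that time a subscript 1, and write $t=z_1$. At an earlier time $u_1-\tau$ we have $w\ge e^{2\tau}$, and $F>0$ gives
\begin{equation}
y<\frac1{e^{2\tau}-1},\qquad\xi<-\ln(1-e^{-2\tau}). \label{early}
\end{equation}
By (\ref{slow}) we also have $t\le z+3\tau\le z(1+0.4\tau)$ at that time. The entropy produced up to $u_1$ therefore obeys
\begin{align*}
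\ln\frac{S_1}{S_i}&\le-\frac3{t^2}\int_0^\infty(1+0.4\tau)^2\ln(1-e^{-2\tau})\,d\tau\\
&=\frac3{t^2}\Big[\frac{\zeta(2)}2+\frac{\zeta(3)}5+\frac{\zeta(4)}{25}\Big]<\frac{3.32}{t^2}.
\end{align*}
As $t\ge7.5$, it follows that $\sigma_1-t<3.43/t<\frac12$.

Next take $\tau=1/(2\sqrt{x_1})$. By (\ref{early}), $y<\sqrt{x_1}$ at $u_1-\tau$, and $y'\le2x_1$ from there to $u_1$. (If $u_1-\tau$ precedes the start, begin from $y=0$.) Hence $y_1\le2\sqrt{x_1}$. Now $x_1<t-2+\xi_1$, and $\ln(1+2\sqrt x)\le\ln(3+x/2)\le2+x/11$. These give $x_1\le1.1\,t$, and so
\begin{equation}
\xi_1\le\lambda(t)=\ln(1+2.1\sqrt t),\qquad t-\tfrac52\le x_1\le t-2+\lambda(t). \label{xi1}
\end{equation}

The condition $w=1$ says that $A_1=3t^2/(x_1+3+15/4x_1)$. This is less than $3t$, and so less than $3z_e(u_1)$. Since $A/z_e$ decreases, $u_1$ is later than $u_f$ and $z_e(u_1)>z_f$. Inserting our estimates in (\ref{ident}), and using $3.43/t+3.32/t^2<4/t$, we find
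\begin{equation}
z_f<t+\Delta(t),\qquad\Delta(t)=\frac4t+\frac{3\lambda(t)}{2t-5}. \label{delta}
\end{equation}

After $u_1$ we have $w<1$, so $y'\ge2x_1$ and $e^\xi\ge1+2x_1(u-u_1)$. We use the inequality $\int_0^\infty e^{-r}dr/(r+b)<\ln(1+1/b)$ for $b>0$ (\cite{as}, 5.1.20). Integrating (\ref{zsq}) from $u_1$ then gives
\begin{displaymath}
Z^2\ge t^2+\frac{A_1}2\Big[1-\frac2{x_1}\ln\Big(1+\frac{x_1}2\Big)\Big].
\end{displaymath}
The bracket increases with $x_1$. Hence by (\ref{xi1}),
\begin{equation}
Z^2\ge t^2+\tfrac32\,t\,G(t),\qquad
G(t)=\frac{t}{t+\lambda(t)+2}\Big[1-\frac4{2t-5}\ln\frac{2t-1}4\Big]. \label{gain}
\end{equation}

For $t\ge7.5$ the function $\Delta$ decreases and $G$ increases. If $x_f\ge12$, then (\ref{delta}) and $\Delta(7.5)<1.11$ give $t>13.39$. Next $\Delta(13.39)<0.6$ gives $t>z_f-0.6\ge13.9$. Then $G>0.51$, and (\ref{gain}) gives
\begin{displaymath}
Z>t+0.37>z_f-0.23>x_f+\tfrac94 .
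\end{displaymath}
For large $x_f$ both $\Delta$ and $1-G$ are $O(\ln t/t)$. Eqs.~(\ref{delta}) and (\ref{gain}) then give $Z\ge z_f+\frac34-O(\ln x_f/x_f)$. This completes the proof of (\ref{closed}).

\end{document}
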